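\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sy}{\mathsf{y}}
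\newcommand{\sz}{\mathsf{z}}
\newcommand{\Od}{O_\partial}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trig}{trig}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{#1:}\ }

\begin{document}
\title{Helmholtz's problem in a corner with a thin layer: expansion at any order without absorption, with optimal logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:} We study the Helmholtz equation in an infinite sector of angle $\Theta$, one side of which carries a layer of thickness $\eps$. For an absorbing medium and the Dirichlet condition, Baudet expanded the solution at any order in the scale $\eps^p\ln^\ell\eps$. We prove such an expansion with or without absorption, for the Dirichlet and for the Neumann condition. We show that only terms with $\ell\le p/m$ occur, where $m$ is an explicit arithmetic function of $\Theta$, and that $m$ is optimal at every angle. In particular, the Dirichlet expansion has no logarithm when $\Theta/\pi$ is irrational. At real frequency, the Dirichlet expansion is uniform up to infinity, and the Neumann expansion is in general not.

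\medskip
\noindent\textbf{Keywords:} Helmholtz's equation, thin layer, corner singularities, matched expansions, limiting absorption, Malyuzhinets' equation.

\section*{Introduction}

A coating much thinner than the wavelength is expensive to mesh, so one usually expands the field with respect to its thickness $\eps$. For a smooth coating only integer powers of $\eps$ occur \cite{BL}. A corner of angle $\Theta$ brings in powers of $\eps^{\pi/\Theta}$ and of $\ln\eps$. For Poisson's problem, complete expansions were obtained in \cite{CCDV}, with Dirichlet or Neumann conditions, and in \cite{DSS} for periodic layers. The first orders for a Helmholtz problem in a bounded domain are given in \cite{SDS}.

The closest work is that of Baudet \cite{Ba1}, who treated the Helmholtz equation in a coated sector at any order and any angle. Effective models based on his expansion are given in \cite{Ba2,BFJ}. Theorem~1.1 of \cite{Ba1} assumes a non-real frequency and the Dirichlet condition. The case of a real frequency is stated there as open, the Neumann case is postponed, and the number of logarithms at each order is only shown to be finite. We settle these three points. To our knowledge they had not been settled before.

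At real frequency, the layer is a perturbation that reaches infinity and may guide waves. Radiation conditions for open waveguides of fixed thickness are studied in \cite{BGH,EMQV}, but we need bounds that are uniform in $\eps$. On bounded sets we obtain them by complex scaling \cite{AC,CM}. At infinity we use a monotone energy in the manner of Kato \cite{Ka} and Perthame--Vega \cite{PV}.

Our main tool is an explicit basis of singularities. The layer lowers the degree of a singularity by steps of $1$ and the Helmholtz term raises it by steps of $2$. Resonances, and hence logarithms, therefore seem possible at every angle. When singularities are written with Bessel functions, however, the layer condition becomes a first order difference equation. It is a formal version of the equation of Malyuzhinets \cite{Ma}, which was applied to coated wedges in \cite{Ly,Os}. Its solution is a single exponential, which shows that most resonances cancel. The matching then reduces to one linear equation. From \cite{Ba1} we keep the three kinds of fields, the use of formal series, the form of the effective Dirichlet condition and the gluing at distance $\sqrt\eps$. Corner profiles are used as in \cite{CCDV,Ba1}.

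Section~\ref{s1} states the results and the equations of the fields. Section~\ref{s2} describes the singularities. Section~\ref{s3} builds the expansion, Section~\ref{s4} estimates the error, and Section~\ref{s5} proves optimality. The appendices contain the stability proof and the construction of the profiles.

\section{Setting of the problem and the method}\label{s1}

\subsection{The problem and the main results}

Let $\Theta\in(0,2\pi)$, $\lambda:=\pi/\Theta$ and $\PP:=\N+\lambda\N$, where $0\in\N$. Let $\Omega$ be the sector $\{r>0,\ 0<\theta<\Theta\}$, with sides $\Gamma:=\{\theta=0\}$ and $\Sigma:=\{\theta=\Theta\}$, and let $\Lambda:=(0,\infty)\times(-1,0)$. The open set $\Omega_1\subset\R^2$ equals $\Omega\cup\Gamma\cup\Lambda$ outside a large disc $B(0,R_c)$. The real functions $\mu,\rho\in L^\infty(\Omega_1)$ have a positive lower bound. Outside the disc they equal constants $\mu_0,\rho_0$ in $\Omega$ and $\mu_1,\rho_1$ in $\Lambda$. With $\Omega_\eps:=\eps\Omega_1$, $\mu_\eps:=\mu(\cdot/\eps)$ and $\rho_\eps:=\rho(\cdot/\eps)$, the equation is
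\begin{equation}\label{pb}
\dv(\mu_\eps\nabla u_\eps)+\omega^2\rho_\eps u_\eps=f\quad\text{in }\Omega_\eps .
\end{equation}
We write $\Omega_0:=\Omega$ and consider two boundary conditions.
\begin{itemize}
\item[(D)] Dirichlet. The energy space is $V_\eps:=H^1_0(\Omega_\eps)$.
\item[(N)] Neumann. The energy space is $V_\eps:=H^1(\Omega_\eps)$, and $\Omega_1$ is assumed connected and Lipschitz.
\end{itemize}
The source $f\in V_0'$ is supported at positive distance from $\Gamma$, so it acts on $V_\eps$ for small $\eps$. If $\omega\in\C\setminus\R$, then $u_\eps=u_\eps^\omega\in V_\eps$ is given by the Lax--Milgram theorem. If $\omega>0$, we assume that $f$ has bounded support, and $u_\eps$ is the outgoing solution
\begin{equation}\label{lap}
u_\eps:=\lim_{\omega'\to\omega,\ \Im\omega'>0}u_\eps^{\omega'}\quad\text{in $H^1$ of every bounded part of }\Omega_\eps .
\end{equation}
We set $k:=\omega\sqrt{\rho_0/\mu_0}$, $k_1:=\omega\sqrt{\rho_1/\mu_1}$ and $c:=\mu_0/\mu_1$.

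Let $b$ be the denominator of $\Theta/\pi$ in lowest terms, with $b=\infty$ if $\Theta/\pi\notin\mathbb Q$. Thus $\Z\cap\lambda\Z=b\Z$, read as $\{0\}$ if $b=\infty$. Define
\[
m:=\begin{cases}b&\text{if $b$ is odd}\\ 2b&\text{if $b$ is even}\\ \infty&\text{if }b=\infty\end{cases}\quad\text{in case (D)},\qquad
m:=\begin{cases}1&\text{if }\Theta=\pi\\ 2&\text{if }\Theta\ne\pi\end{cases}\quad\text{in case (N)}.
\]

\begin{theorem}[asymptotic expansion]\label{main}
In all these cases $u_\eps$ is well defined for small $\eps$. There are functions $u_{p,\ell}\in H^1_{\rm loc}(\Omega)$, built recursively in Section~\ref{s3}, such that the remainders
\[
e_{\eps,P}:=u_\eps-\sum_{p\in\PP\cap[0,P]}\ \sum_{0\le\ell\le p/m}\eps^p\ln^\ell\!\eps\;u_{p,\ell}
\]
satisfy the following for all $P\ge0$ and $\delta>0$, as $\eps\to0$.
\begin{enumerate}
\item $\|e_{\eps,P}\|_{H^1(\Omega\cap\{\delta<r<R\})}=o(\eps^P)$ for every $R<\infty$, and also for $R=\infty$ if $\omega\notin\R$.
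\item In case (D) with $\omega>0$, we have $u_{p,\ell}=e^{\ii kr}r^{-1/2}(A_{p,\ell}(\theta)+o(1))$ as $r\to\infty$ for some functions $A_{p,\ell}$, and
\begin{equation}\label{glob}
\sup_{R\ge1}R^{-1/2}\|e_{\eps,P}\|_{H^1(\Omega\cap\{\delta<r<R\})}=o(\eps^P).
\end{equation}
\end{enumerate}
\end{theorem}

The norm in \eqref{glob} is the Agmon--H\"ormander norm, which controls the radiated amplitude. In case (D) with $\omega\notin\R$, the $u_{p,\ell}$ are those of \cite{Ba1}, because asymptotic expansions are unique. Hence one may take $n_p=\lfloor p/m\rfloor$ in \cite[Theorem 1.1]{Ba1}.

\begin{theorem}[optimality]\label{opt}\leavevmode
\begin{enumerate}
\item Fix $\Theta$, $\Omega_1$, $\omega$ and the boundary condition, with $m<\infty$. There are admissible $R_c,\mu,\rho,f$ such that, for every $\ell\ge2$, $u_{p,\ell}\neq0$ for some $p\in[m\ell,m(\ell+1)]$. So $m$ cannot be increased.
\item In case (N) with $\omega>0$ and $k_1\ne k$, estimate \eqref{glob} fails for some $f$ and $P$.
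\end{enumerate}
\end{theorem}

\noindent\textbf{Notations:} Outside the corner region, we put $\rr:=r$, $\partial_\perp:=r^{-1}\partial_\theta$ in $\Omega$, and $\rr:=x$, $\partial_\perp:=\partial_y$ in the layer. The sets $\{\rr<R\}$ contain the corner region. We write $(X,Y):=(x,y)/\eps$. As $\rr\to0$ or $\infty$, $v=\Od(\rr^\beta)$ means that $v$ and all its iterated derivatives by $r\partial_r,\partial_\theta$ in $\Omega$, and by $\rr\partial_\rr,\partial_Y$ in $\Lambda$, are $O(\rr^\beta)$. We call $v$ \emph{flat} if this holds for every $\beta$. Asymptotic expansions in $\rr$, denoted by $\sim$, have remainders of this kind.

\subsection{Complex scaling}

For $\omega>0$, choose $R_0$ with $\operatorname{supp}f\subset B(0,R_0)$. Let $G$ be smooth and convex, with $G=0$ on $[0,R_0]$ and $G'=1$ on $[R_0+1,\infty)$. Put $\tilde\rr:=\rr+(\alpha-1)G(\rr)$, where $\alpha:=e^{\ii\pi/8}$. For $\omega\notin\R$, put $\tilde\rr:=\rr$ and $R_0:=\infty$. Let $\zeta:=\tilde r/r$ in $\Omega$ and $\zeta:=1$ elsewhere, and define on $V_\eps$
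\[
\mathfrak a_\eps(u,v):=\int_{\Omega_\eps}\mu_\eps\Big(\frac{\zeta}{\tilde\rr'}\,\partial_\rr u\,\partial_\rr\bar v+\frac{\tilde\rr'}{\zeta}\,\partial_\perp u\,\partial_\perp\bar v\Big)-\omega^2\rho_\eps\,\tilde\rr'\zeta\,u\bar v .
\]
On $\{\rr<R_0\}$ the bracket is $\nabla u\cdot\nabla\bar v$. The following is proved in Appendix~\ref{appA}.

\begin{proposition}[uniform stability]\label{stab}
If $\omega>0$, the limit \eqref{lap} exists for all small $\eps$. In all cases there are $\eps_0,C>0$, depending on $R_0$, such that for $0\le\eps<\eps_0$ the operator $V_\eps\to V_\eps'$ of $\mathfrak a_\eps$ has an inverse of norm at most $C$. The solution $\tilde u_\eps$ of $\mathfrak a_\eps(\tilde u_\eps,\cdot)=-f$ equals $u_\eps$ on $\{\rr<R_0\}$.
\end{proposition}

The condition $\tilde u_\eps\in V_\eps$ thus serves as a radiation condition, and we shall expand $\tilde u_\eps$.

\subsection{Far fields, layer fields and corner fields}

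A \emph{far field} is a series $u$ in powers of $\eps$ whose coefficients solve the scaled Helmholtz equation in $\Omega$ and the boundary condition on $\Sigma$. With $q^2:=\partial_x^2+k_1^2$, its \emph{layer field} on $\Lambda$ is
\begin{equation}\label{layer}
U(x,Y):=\cos(\eps Yq)\,u_{|\Gamma}+c\,\frac{\sin(\eps Yq)}{q}\,\partial_yu_{|\Gamma}.
\end{equation}
The operators here are power series in $\eps$ whose coefficients are polynomials in $q^2$. Where $\rr>R_0$, one reads $\partial_x$ as $(\tilde\rr')^{-1}\partial_x$ and $\partial_yu$ as $\tilde r^{-1}\partial_\theta u$. The field $U$ satisfies $\partial_Y^2U+\eps^2q^2U=0$, and $U=u$, $\partial_YU=c\eps\,\partial_yu$ on $\Gamma$. It satisfies the boundary condition at $Y=-1$ if and only if, on $\Gamma$,
\begin{equation}\label{eff}
u=c\,\frac{\tan(\eps q)}{q}\,\partial_yu\quad\text{(D)},\qquad\qquad \partial_yu=-c^{-1}q\tan(\eps q)\,u\quad\text{(N)}.
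\end{equation}
We require this of all far fields. A \emph{corner field} is a series $\sum\eps^pS_p(X,Y)$ whose coefficients are $H^1$ on bounded parts of $\Omega_1$ and satisfy, together with the boundary condition,
\begin{equation}\label{cor}
\dv(\mu\nabla S_p)=-\omega^2\rho\,S_{p-2}\quad\text{in }\Omega_1 .
\end{equation}
All coefficients may be polynomials in $L:=\ln\eps$. The fields \emph{match} if the expansion of $(u,U)$ at $0$ and that of the corner field at infinity are the same formal series.

\section{Singularities in the matching zone}\label{s2}

\subsection{Formal solutions}

Let $\cA_d$ be the space of finite sums $r^d\sum_\ell\ln^\ell r\,f_\ell(\theta)$ with $f_\ell\in C^\infty[0,\Theta]$. We call $d$ the degree. Let $\sN$ be the derivative with respect to the symbol $\ln r$, that is, $\sN(r^d\ln^\ell r\,f):=\ell r^d\ln^{\ell-1}r\,f$. It commutes with $\partial_r$, with $\partial_\theta$ and with multiplication by powers of $r$.

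\begin{definition}[formal solutions]
A series of \emph{type} $d$ is a formal sum $\sum_{j,n\in\N}\eps^j\varphi_{j,n}$ with $\varphi_{j,n}\in\cA_{d+2n-j}$. Its leading term is $\varphi_{0,0}$. It is a \emph{formal solution} if it satisfies $(\Delta+k^2)u=0$, the boundary condition on $\Sigma$, and \eqref{eff}.
\end{definition}

Formula \eqref{layer} extends each $\varphi_{j,n}$ to $\Lambda$, as $x^{d+2n-j}$ times a polynomial in $(\ln x,Y)$. The operator $\sN$ preserves formal solutions of type $d$.

Let $\trig:=\sin$ in case (D) and $\trig:=\cos$ in case (N). The function
\[
\psi_\nu:=J_\nu(kr)\trig(\nu(\Theta-\theta))
\]
is entire in $\nu$, and it satisfies the Helmholtz equation and the condition on $\Sigma$. On functions of $\nu$ we use the commuting operators $(tF)_\nu:=F_{\nu-1}$ and $\xi:=\partial_\nu$. Let
\[
\cR:=\C[\xi][[\eps t,t^{-2}]],\qquad \Xi^\pm(t,\xi):=\Xi(te^{\mp\ii\Theta},\xi\pm\ii\Theta)\quad\text{for }\Xi\in\cR .
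\]
We write $\Xi\psi_d$ for the value of $\Xi\psi$ at $\nu=d$. By the power series of $J_\nu$, it is a series of type $d$, and
\begin{equation}\label{Nxi}
\sN(\Xi\psi_d)=(\partial_\xi\Xi)\psi_d .
\end{equation}

By the Bessel recurrences, $\partial_x$ acts on $J_\nu(kx)$ as $\frac k2(t-t^{-1})$, and $\frac\nu xJ_\nu(kx)=sJ_\nu(kx)$ with $s:=\frac k2(t+t^{-1})$. So $q^2$ acts as $s^2+k_1^2-k^2$. With this value of $q^2$, put
\[
\tau:=c\,s\,\frac{\tan(\eps q)}{q}\quad\text{(D)},\qquad \tau:=\frac{q\tan(\eps q)}{c\,s}\quad\text{(N)},\qquad
\cB\,\Xi:=(1+\ii\tau)\Xi^+-(1-\ii\tau)\Xi^- .
\]
Here $1/s$ is expanded in powers of $t^{-1}$. Since $\eps^2=(\eps t)^2t^{-2}$, we have $\tau\in\cR$.

\begin{lemma}\label{bv}
Let $d\in\lambda\Z$ and $\Xi\in\cR$. Then $\Xi\psi_d$ is a formal solution provided that $(\cB\,\Xi)J_d(kx)=0$ in case (D), or $s(\cB\,\Xi)J_d(kx)=0$ in case (N).
\end{lemma}
\begin{proof}
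On $\Gamma$ we have $\psi_\nu=\trig(\nu\Theta)J_\nu$ and $\partial_y\psi_\nu=-\trig'(\nu\Theta)\,sJ_\nu$. Moreover $\Xi\circ e^{\pm\ii\nu\Theta}=e^{\pm\ii\nu\Theta}\,\Xi^\pm$, and $e^{\ii d\Theta}=e^{-\ii d\Theta}$. Up to this common sign, the traces $(u,\partial_yu)$ of $u=\Xi\psi_d$ are
\[
\Big(\frac{\Xi^+-\Xi^-}{2\ii}J_d,\ -s\frac{\Xi^++\Xi^-}{2}J_d\Big)\quad\text{(D)},\qquad
\Big(\frac{\Xi^++\Xi^-}{2}J_d,\ s\frac{\Xi^+-\Xi^-}{2\ii}J_d\Big)\quad\text{(N)}.
\]
Inserting them in \eqref{eff} gives the claim.
\end{proof}

\subsection{An explicit basis}

Write $\gamma:=\arctan\tau=\sum_{n\in\Z}\gamma_n(\eps)t^n$. This element of $\cR$ is odd in $\eps$. Therefore
\begin{equation}\label{odd}
\text{every monomial $\eps^jt^n$ of $\gamma$ has $n$ odd and $j\ge\max(1,n)$; in case (D), $j\ge|n|$.}
\end{equation}
The last assertion holds because $\tau$ is then a series in $\eps s$ and $\eps^2$. Let $\cR_0\subset\cR$ consist of the series free of $\xi$ that contain only powers $t^n$ with $n\in b\Z$. Define
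\begin{equation}\label{E}
g:=\sum_{n\notin b\Z}\frac{\gamma_n t^n}{\sin n\Theta},\qquad h:=-\frac1\Theta\sum_{n\in b\Z}\cos(n\Theta)\gamma_nt^n\in\cR_0,\qquad E:=\exp(g+h\xi).
\end{equation}
By \eqref{odd}, \emph{$h=0$ if $b$ is even or infinite}.

\begin{lemma}[the difference equation]\label{mal}
The map $\cB:\cR\to\cR$ is onto, and its kernel is $E\cR_0$.
\end{lemma}
\begin{proof}
By \eqref{E}, $(g+h\xi)^+-(g+h\xi)^-=-2\ii\gamma$. Hence $(1+\ii\tau)E^+=(1-\ii\tau)E^-$, and
\[
\cB(E\,\Xi)=(1+\ii\tau)E^+\,(\Xi^+-\Xi^-).
\]
The prefactor is $1+O(\eps)$, so it is invertible. On the coefficient $F(\xi)$ of $\eps^jt^n$, the map $\Xi\mapsto\Xi^+-\Xi^-$ acts as $F\mapsto e^{-\ii n\Theta}F(\xi+\ii\Theta)-e^{\ii n\Theta}F(\xi-\ii\Theta)$. This is a bijection of $\C[\xi]$ if $n\notin b\Z$. If $n\in b\Z$, it is onto and its kernel consists of the constants.
\end{proof}

Thus $\cJ_d:=E\psi_d$ is a formal solution of type $d$ for every $d\in\lambda\Z$. Its leading term vanishes when $d$ is a negative integer, so we need a second family.

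Let $I_\pm:=\pm\lambda\N^*$. In case (N), add to $I_\pm$ an index $0^\pm$ of numerical value $0$. Let $I:=I_+\sqcup I_-$, and call $d$ \emph{exceptional} if $d\in I_-$ is an integer. For such $d$, put $\Pi_d:=1\mp(-1)^dt^{2d}$, with the upper sign in case (D). By Lemma~\ref{mal} and its proof, we can choose $\Xi_d\in\cR$ with
\[
\cB\,\Xi_d=\Pi_d,\qquad \Xi_d=(2\ii\Theta)^{-1}\Pi_d\,\xi+O(\eps).
\]
Since $J_{-d}=(-1)^dJ_d$, Lemma~\ref{bv} shows that $\cY_d:=\Xi_d\psi_d$ is a formal solution. As $\partial_\xi$ commutes with $\cB$, we have $\partial_\xi\Xi_d=C_dE$ for some $C_d\in\cR_0$. So \eqref{Nxi} gives
\begin{equation}\label{NJ}
\sN\cJ_d=hE\psi_d,\qquad \sN\cY_d=C_dE\psi_d,\qquad\text{where }\ t^nE\psi_d=\cJ_{d-n}\ \text{ for }n\in b\Z .
\end{equation}
The coefficient of $\eps^0$ in $\sN\cY_d$ is $(2\ii\Theta)^{-1}\Pi_d\psi_d$, which is a nonzero multiple of $\psi_{-d}$.

For $d\in I$, let $\Psi_d:=\cY_d$ if $d$ is exceptional and $\Psi_d:=\cJ_d$ otherwise. Let $\phi_d$ be the leading term of $\Psi_d$. For $d\ne0^-$ it is a nonzero multiple of $r^d\trig(d(\Theta-\theta))$; for exceptional $d$ this follows from the simplicity of the poles of the Gamma function. Finally $\phi_{0^-}=C\ln r+C'$ with $C\neq0$.

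\begin{proposition}[basis of singularities]\label{basis}
Every formal solution of type $d$ is uniquely a formal linear combination of the $\eps^j\Psi_{d'}$ with $j\in\N$, $d'\in I$ and $d'+j-d\in2\N$.
\end{proposition}
\begin{proof}
Take a nonzero term $\varphi_{j,n}$ with $j+n$ minimal. The term $k^2u$ and the right sides of \eqref{eff} contribute only terms with smaller $j+n$ to its equations. So $\varphi_{j,n}$ is harmonic and satisfies the homogeneous boundary condition on $\partial\Omega$. By Fourier expansion in $\theta$, it is a combination of the $\phi_{d'}$ of its degree. Subtract the same combination of the $\eps^j\Psi_{d'}$ and repeat. Uniqueness follows from the independence of the $\phi_{d'}$.
\end{proof}

\subsection{The cost of a logarithm}

Write $\sN\Psi_d=\sum_{d'}\sN_{d'd}(\eps)\Psi_{d'}$, where only indices $d'\in d+b\Z$ occur. We denote by $\val$ the lowest exponent of $\eps$ in a series. If $m=\infty$, then $h=0$ and no index is exceptional, so all $\sN_{d'd}$ vanish. If $m<\infty$, let $\sigma:=\frac13$ in case (N) with $b\ge3$ odd, and $\sigma:=0$ otherwise. Define
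\[
w'_d:=\sigma d-m\,\mathbf 1_{d\text{ exceptional}},\qquad
w_d:=w'_d+\tfrac m2\mathbf 1_{d\in\Z}\quad\text{(D)},\qquad w_d:=w_d'\quad\text{(N)}.
\]
Then $w_d\ge0$ on $I_+$ and $w_d\le0$ on $I_-$.

\begin{proposition}\label{cost}
If $m<\infty$, then $\val\sN_{d'd}\ge m+w_d-w_{d'}$ for all $d,d'\in I$.
\end{proposition}
\begin{proof}
Every monomial $\eps^jt^n$ of $\cR$ has $j-\sigma n\ge0$. We claim that those of $h$ have $j-\sigma n\ge m$. We may assume $b$ odd, and then $|n|\ge b$ by \eqref{odd}. In case (D), $j\ge|n|\ge b=m$. In case (N) with $b=1$, $j\ge1=m$. In case (N) with $b\ge3$, the quantity $j-n/3$ is at least $2n/3\ge2$ if $n>0$, and at least $1+1$ if $n<0$.

Call a nonzero $\varphi\in\cA_a$ \emph{irregular} if $a\in\Z$ and either $a<0$ or $\sN\varphi\ne0$. Give the term $\eps^j\varphi$ the weight $j+\sigma a$, decreased by $m$ if $\varphi$ is irregular. The weight of a series is the infimum of the weights of its terms. In a series of type $d$, every term has $j+\sigma a\ge\sigma d$. So $\cY_d$ has weight at least $\sigma d-m$. The series $e^g\psi_d$ has no irregular term, since Bessel functions of integer order are entire, and $E-e^g$ is a multiple of $h$. By the claim, $\cJ_d$ therefore has weight at least $\sigma d$ for \emph{every} $d\in\lambda\Z$.

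It follows that $\Psi_d$ has the same weight $w'_d$ as its leading term. Hence the subtractions in the proof of Proposition~\ref{basis} never lower the weight, and a formal solution of weight at least $w$ contains only terms $\eps^j\Psi_{d'}$ with $j+w'_{d'}\ge w$. By \eqref{NJ} and the claim, $\sN\Psi_d$ has weight at least $w'_d+m$. Finally $w_d-w_{d'}=w'_d-w'_{d'}$ when $d-d'\in\Z$.
\end{proof}

When $h=0$, no $\cJ_d$ has an irregular term. The same subtractions then show that
\begin{equation}\label{h0}
h=0\ \text{ and }\ \sN_{d'd}\neq0\quad\Longrightarrow\quad d\text{ is exceptional, and $d'\in I_+$ is an integer}.
\end{equation}

The operator $\sN$ governs the change of scale, because $e^{-L\sN}$ replaces $\ln\rr$ by $\ln(\rr/\eps)$. If $\Psi_d=\sum\eps^j\varphi_{j,n}$ and $\Phi_{d,n}:=\sum_j\varphi_{j,n}$, then
\begin{equation}\label{scale}
e^{-L\sN}\Psi_d=\sum_{n\in\N}\eps^{d+2n}\,\Phi_{d,n}(X,Y).
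\end{equation}
The $\Phi_{d,n}$ are series of decreasing degrees. They formally satisfy $\dv(\mu\nabla\Phi_{d,n})=-\omega^2\rho\,\Phi_{d,n-1}$ at infinity, with the transmission and boundary conditions.

\section{Construction of the asymptotic expansion}\label{s3}

\subsection{Far profiles and corner profiles}

The next two statements are proved in Appendix~\ref{appB}.

\begin{proposition}[far profiles]\label{far}
There is a far field $v_f$ with source $f$, and there are far fields $v_d$, $d\in I_-$, without source, all in nonnegative integer powers of $\eps$ and free of $L$, such that as $r\to0$, order by order in $\eps$,
\[
v_f\sim\sz:=\sum_{d'\in I_+}\sz_{d'}\Psi_{d'},\qquad v_d\sim\Psi_d+\sum_{d'\in I_+}\sZ_{d'd}\Psi_{d'},\qquad \sz_{d'},\sZ_{d'd}\in\C[[\eps]].
\]
For each $\delta>0$, their coefficients are $H^1$ on $\Omega\cap\{r>\delta\}$. The traces of these coefficients and of their normal derivatives on $\Gamma\cap\{x>\delta\}$ belong to all Sobolev spaces $H^j$.
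\end{proposition}

\begin{proposition}[corner profiles]\label{near}
For $d\in I_+$ there are unique functions $S_{d,n}$ and numbers $M^n_{d'd}$, with $n\in\N$, $d'\in I_-$ and $S_{d,-1}:=0$, such that $\dv(\mu\nabla S_{d,n})=-\omega^2\rho S_{d,n-1}$ in $\Omega_1$, the boundary condition holds, and
\[
S_{d,n}\sim\Phi_{d,n}+\sum_{d'\in I_-}\sum_{n'=0}^nM^{n'}_{d'd}\,\Phi_{d',n-n'}\qquad\text{as }\rr\to\infty .
\]
In case (N), $S_{0^+,0}=1$, and $M^0_{0^-,d}=0$ unless $d$ is a positive integer.
\end{proposition}

Put $S_d:=\sum_n\eps^{d+2n}S_{d,n}$ and $\sM_{d'd}:=\sum_nM^n_{d'd}\,\eps^{d-d'+2n}$. By \eqref{scale}, the expansion of the corner field $S_d$ is $e^{-L\sN}(\Psi_d+\sum_{d'}\sM_{d'd}\Psi_{d'})$. If $m<\infty$, then
\begin{equation}\label{Mval}
\val\sM_{d'd}\ge w_d-w_{d'}\qquad(d\in I_+,\ d'\in I_-).
\end{equation}
In case (D) this follows from $|w_d|\le|d|$. In case (N) it is clear if $d'$ is not exceptional. It is also clear if $d-d'\ge b$, since $(1-\sigma)b\ge m$. In the remaining case $d'=0^-$ and $d<b$, so $M^0_{0^-,d}=0$ and $\val\sM_{0^-,d}\ge d+2\ge\sigma d+m$.

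\subsection{Solving the matching condition}

Let $\cV$ be the space of formal sums $\sum\eps^pF_{p,d}(L)\Psi_d$, where the $F_{p,d}$ are polynomials, $d\in I$, $p\in\PP$ and $p+d\in\PP$. We write $\sy=\sum\sy_d\Psi_d=\sy_++\sy_-$ according to $I=I_+\sqcup I_-$. We regard $\sZ$ and $\sM$ as matrices acting on these coordinates. We seek the far field and the corner field in the form
\begin{equation}\label{fields}
\sum_{p,\ell}\eps^pL^\ell u_{p,\ell}:=v_f-\sum_{d\in I_-}\sy_dv_d,\qquad \sum_{p,\ell}\eps^pL^\ell S_{p,\ell}^{\rm c}:=\sum_{d\in I_+}\sy_dS_d,\qquad \sy\in\cV .
\end{equation}
In both series $p\in\PP$, and each coefficient is a finite sum. The fields match if
\begin{equation}\label{match}
\sz-(1+\sZ)\sy_-=e^{-L\sN}(1+\sM)\sy_+ .
\end{equation}
This is the equation $(1+\sK)\sy=\sz$, with $\sK\sy:=\sZ\sy_-+\sM\sy_++(e^{-L\sN}-1)(1+\sM)\sy_+$.

\begin{theorem}[construction of the fields]\label{constr}
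Equation \eqref{match} has the unique solution $\sy=\sum_{n\ge0}(-\sK)^n\sz$ in $\cV$. The resulting far fields satisfy $u_{p,\ell}=0$ for $\ell>p/m$.
\end{theorem}
\begin{proof}
Call $2p+d$ the height of $\eps^p\Psi_d$. Only finitely many pairs $(p,d)$ lie below a given height. Each of $\sN,\sZ,\sM$ increases both $p$ and $p+d$ by elements of $\PP$. These increments do not both vanish, except for the constant terms of the entries of $\sN$ and $\sZ$ that send $\Psi_{0^-}$ to $\Psi_{0^+}$. Here we use $M^0_{0^-,0^+}=0$. Two steps of this special kind cannot follow each other. So $\sN^2$ and $\sK^2$ raise the height by at least $\min(1,\lambda)$, and the series for $e^{-L\sN}$ and $(1+\sK)^{-1}$ are finite at each height.

If $m=\infty$, then $\sN=0$ and $L$ never appears. Otherwise, consider the elements of $\cV$ all of whose monomials $\eps^pL^\ell\Psi_d$ satisfy
\[
p-m\ell+w_d\ge0 .
\]
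By the signs of the $w_d$, this subspace contains $\sz$ and is stable under $\sZ$. It is stable under $\sM$ by \eqref{Mval}, and under $L\sN$ by Proposition~\ref{cost}. So it contains $\sy$. Since $w_d\le0$ on $I_-$, all monomials of $\sy_-$ have $\ell\le p/m$. The claim follows from \eqref{fields}.
\end{proof}

\section{Error estimates}\label{s4}

\subsection{The scaled problem}

Let $u^Q$ and $S^Q$ be the two series \eqref{fields} truncated to $p\le Q$ and written in the variables $(x,y)$. The function $u^Q$ includes the truncated layer field. Let $\chi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. With $\chi_\eps:=\chi(\rr/\sqrt\eps)$, put
\[
u_{\eps,Q}:=(1-\chi_\eps)u^Q+\chi_\eps S^Q\in V_\eps .
\]

\begin{theorem}[error in the whole domain]\label{err}
For every $Q\ge0$, $\|\tilde u_\eps-u_{\eps,Q}\|_{H^1(\Omega_\eps)}=O(\eps^{Q/2-3})$.
\end{theorem}
\begin{proof}
By Proposition~\ref{stab}, it suffices to bound $\mathfrak a_\eps(u_{\eps,Q},\cdot)+f$ in $V_\eps'$. The bounds below hold up to powers of $|\ln\eps|$, and we omit the index $\ell$. Write the common value of the two sides of \eqref{match} as $\sum\eps^p\varphi_{p,a}$, where $\varphi_{p,a}$ has degree $a$ and $p,p+a\in\PP$. In particular $u_p,U_p=\Od(\rr^{-p-1})$ at $0$, and $S^{\rm c}_p=\Od(\rr^{p+1})$ at infinity.

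The function $u^Q$ solves the equation in $\Omega$, is continuous across $\Gamma$ and satisfies the boundary conditions. It leaves the residual $\mu_1\sum_{Q-2<p\le Q}\eps^pq^2U_p$ in the layer, and the flux jump $\mu_0\sum_{Q-1<p\le Q}\eps^p\partial_yu_p$ on $\Gamma$. On $\{\rr>\sqrt\eps\}$ both are $O(\eps^{(Q-5)/2})$ in $L^2$. The trace on this part of $\Gamma$ is bounded on $V_\eps$ uniformly in $\eps$.

By \eqref{cor}, $S^Q$ leaves the residual $\omega^2\rho_\eps\sum_{Q-2<p\le Q}\eps^pS^{\rm c}_p$. It is $O(\eps^{(Q-3)/2})$ in $L^2(\{\rr<2\sqrt\eps\})$.

On $\{\sqrt\eps<\rr<2\sqrt\eps\}$, compare both functions with the finite sum of the $\eps^p\varphi_{p,a}$ over $p\le Q$ and $p+a\le Q$. The differences are $\sum_{p\le Q}\eps^p\Od(\rr^{Q-p})$ for $u^Q$, and $\sum_{p\le Q}\eps^p\Od((\rr/\eps)^{p-Q})$ for $S^Q$. So $u^Q-S^Q$ is $O(\eps^{Q/2})$ there, and its gradient is $O(\eps^{Q/2-1})$. The commutator with $\chi_\eps$ is thus $O(\eps^{(Q-3)/2})$.
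\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, point 1]
Take $R_0\ge R$ and $Q=2P+8$. For small $\eps$ we have $\tilde u_\eps=u_\eps$ and $u_{\eps,Q}=u^Q$ on $\{\delta<r<R\}$. The terms with $P<p\le Q$ are $o(\eps^P)$ there. By uniqueness of asymptotic expansions, the restrictions of the $u_{p,\ell}$ to $\{r<R_0\}$ are compatible as $R_0$ grows. They define the unscaled fields on all of $\Omega$, which are those of the theorem.
\end{proof}

\subsection{Estimates up to infinity}

In this subsection $\omega>0$ and we are in case (D).

\begin{lemma}[the far fields radiate]\label{hank}
As $r\to\infty$, $u_{p,\ell}=e^{\ii kr}r^{-1/2}W_{p,\ell}$, where $W_{p,\ell}=\Od(1)$ has a limit $A_{p,\ell}(\theta)$.
\end{lemma}
\begin{proof}
Let $H_\nu:=H^{(1)}_\nu$. We use $H_{-\nu}=e^{\ii\pi\nu}H_\nu$ and, for $\Re\nu\ge0$ and $|\arg z|\le\frac\pi4$, Hankel's formula \cite[\S6.12]{Wa}:
\[
z^{1/2}e^{-\ii z}H_\nu(z)=\sqrt{\tfrac2\pi}\,\frac{e^{-\ii\pi(2\nu+1)/4}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-v}v^{\nu-1/2}\Big(1+\frac{\ii v}{2z}\Big)^{\nu-1/2}dv .
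\]
For $|\Im\nu|\le1$ and $|z|\ge1$, the left side is therefore bounded by $C^{1+|\nu|}(1+|\nu|/|z|)^{|\nu|}$, and it has a limit as $z\to\infty$.

Let $\psi^H$ be $\psi$ with $H_\nu$ in place of $J_\nu$, and write $E=\sum\eps^jE_j$. By \eqref{odd}, each $E_j$ is a polynomial in $t^{\pm1}$ and $\xi$. Suppose that $|a_d|\le(C/d)^d$. By the bound above and Cauchy's estimates in $\nu$, the series $r^{1/2}e^{-\ii kr}\sum_{d\in I_+}a_dE_j\psi_d^H$ converges normally, with its $\theta$-derivatives, for $|\arg r|\le\frac\pi4$ and $|r|$ large. So it has a limit at infinity, and it is $\Od(1)$ by Cauchy's estimates in $r$.

It remains to show, by induction on $p$, that for large $r$ and all large $R_0$ the scaled fields satisfy
\[
u_{p,\ell}=\sum_{0\le j\le p}\ \sum_{d\in I_+}a_{p-j,\ell,d}\,E_j\psi^H_d(\tilde r,\theta),\qquad |a_{p,\ell,d}|\le(C_p/d)^d,
\]
with coefficients independent of $R_0$. The functions $H_\nu$ and $J_\nu$ obey the same recurrences, so $E\psi_d^H$ satisfies \eqref{eff}. Hence $u_{p,\ell}$ minus the terms with $j\ge1$ solves the homogeneous scaled Dirichlet problem for $r$ larger than some $R'$ independent of $R_0$. This difference is in $L^2$, so its Fourier coefficients have the form $a_{p,\ell,d}H_d(k\tilde r)$. Take $R_0>2R'$ and evaluate at $r=2R'$. The bound on $a_{p,\ell,d}$ follows from $|H_d(z)|\sim\sqrt{2/(\pi d)}\,(2d/(ez))^d$ as $d\to\infty$.
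\end{proof}

\begin{lemma}[uniform bound at infinity]\label{mor}
There are $R_1,C$ with the following property for all small $\eps$ and all $\omega'$ near $\omega$ with $\Im\omega'>0$. If $v\in H^1_0(\Omega_\eps)$ vanishes on $\{\rr<R_1\}$ and $\dv(\mu_\eps\nabla v)+\omega'^2\rho_\eps v=F\in L^2$, then
\[
\sup_{R\ge1}R^{-1/2}\|v\|_{H^1(\{\rr<R\})}\le C\|\rr^{3/4}F\|_{L^2}.
\]
\end{lemma}
\begin{proof}
Write $\omega'^2=a+\ii a'$, $W:=\rr^{1/2}v$ and $W':=\partial_\rr W$. By difference quotients in $\rr$, $W'$ is locally $H^1$. The set $\{\rr=r\}$ consists of an arc and a segment, to which we give the measures $d\theta$ and $dy/r$. Put
\[
A(r):=\int_{\rr=r}\big(\mu_\eps|W'|^2+a\rho_\eps|W|^2\big),\qquad B(r):=\int_{\rr=r}\mu_\eps|\partial_\perp W|^2,\qquad K^2:=\sup_{R}\frac1R\int_0^R(A+B)<\infty .
\]
The radial part of $\rr^{1/2}\Delta v$ is $W''+W/(4r^2)$ on the arc, and $W''-W'/r+3W/(4r^2)$ on the segment. Multiply the equation by $2\rr^{1/2}\overline{W'}$, integrate over $\{\rr=r\}$ and take real parts. The interface terms cancel by the transmission conditions, and we get
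\[
(A-B)'=\frac2r\int_{\rm arc}\mu_0|\partial_\perp W|^2+\frac1r\int_{\rm segment}\big(\mu_1|W'|^2+\mu_1|\partial_\perp W|^2-a\rho_1|W|^2\big)+D,
\]
where $|D|\le C(r^{-2}+a')A+2\int_{\rr=r}r^{1/2}|F||W'|$. On the segment, the Dirichlet condition gives $\int|W|^2\le\eps^2\int|\partial_\perp W|^2$. So for small $\eps$,
\[
(A-B)'\ge B/(2r)-|D| .
\]
The function $A-B$ vanishes for $r<R_1$ and is integrable. Hence $\int B/(2r)\le\int|D|$ and $A\le B+\int|D|$. It follows that $K^2\le C\int|D|$.

Now $\int r^{-2}A\le2K^2/R_1$ and $\int r^{-3/2}A\le CK^2$. Testing the equation with $v$, and taking imaginary and real parts, gives $a'\int A\le Ca'\|v\|^2_{H^1}\le C|\int F\bar v|$. Therefore
\[
K^2\le CK^2/R_1+C\|\rr^{3/4}F\|_{L^2}K,
\]
and it suffices to take $R_1$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, point 2]
Enlarge $R_1$ so that $\operatorname{supp}f\subset B(0,R_1)$. Consider the unscaled $u^Q$ on $\{\rr>R_1\}$. By Lemma~\ref{hank}, the traces $\partial_yu_{p,\ell}=x^{-1}\partial_\theta u_{p,\ell}$ on $\Gamma$ are $e^{\ii kx}\Od(x^{-3/2})$. By \eqref{layer} and \eqref{eff}, so are the layer fields. Let $j(x)$ be the flux jump of $u^Q$, and add $\mu_1^{-1}j(x)\,y(1+y/\eps)$ to $u^Q$ in the layer. The resulting function $\hat u$ satisfies the transmission and boundary conditions exactly. Its residual vanishes in $\Omega$ and is $O(\eps^{Q-2}x^{-3/2})$ in the layer.

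Let $\eta>0$ and $\omega':=\omega(1+\ii\eta/k)$. Apply Lemma~\ref{mor} to
\[
v:=(1-\chi(\rr/R_1))\,(u_\eps^{\omega'}-e^{-\eta\rr}\hat u).
\]
In $\Omega$, write $\hat u=e^{\ii kr}r^{-1/2}W$. Then $(\Delta+(k+\ii\eta)^2)(e^{-\eta r}\hat u)=-2\eta e^{(\ii k-\eta)r}r^{-1/2}\partial_rW=O(\eta e^{-\eta r}r^{-3/2})$. In the layer, the additional residual is $O(\eta x^{-3/2})$. After multiplication by $\rr^{3/4}$, both tend to $0$ in $L^2$ as $\eta\to0$. In the same limit, the commutator with the cutoff is $O(\eps^{Q/2-3})$, by \eqref{lap} and Theorem~\ref{err} with $R_0>2R_1$. Letting $\eta\to0$ for each fixed $R$ gives
\[
R^{-1/2}\|u_\eps-u^Q\|_{H^1(\Omega\cap\{2R_1<r<R\})}\le C\eps^{Q/2-3},
\]
with $C$ independent of $R$. Take $Q=2P+8$. The terms with $P<p\le Q$ are controlled by Lemma~\ref{hank}, and the region $r\le2R_1$ by point 1.
\end{proof}

\section{Optimality}\label{s5}

\begin{proof}[Proof of Theorem~\ref{opt}, point 1]
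In view of Theorem~\ref{constr}, it suffices to find $p\le m(\ell+1)$ with $u_{p,\ell}\neq0$. By separation of variables, $\sz_d(0)$ is a nonzero multiple of the pairing of $f$ with the outgoing or decaying Hankel mode of order $d$. We choose a bump function $f$ such that $\sz_\lambda(0)\ne0$ in Cases 1 and 2, and $\sz_{0^+}(0)\ne0$ in Case 3.

In Cases 2 and 3 we show that $\sy_-$ contains a term $\eps^pL^\ell$ with $p\le m(\ell+1)$. This is enough: for the least such $p$, $u_{p,\ell}$ is a nontrivial combination of the leading coefficients of the $v_d$, and these have distinct singularities.

\step{Case 1}(D) with $b$ odd, or (N) with $b=1$. Here $m=b$. Modulo the generator $t^{-2}$ of $\cR$, we have $\gamma=\arctan(c^{\pm1}\tan(k\eps t/2))$. So the coefficient $h_*$ of $(\eps t)^b$ in $h$ is a polynomial of degree $b$ in $c^{\pm1}$. Choose $c$ with $h_*\neq0$.

All terms of $\sK\sz$ have $p>0$. So the coefficient of $\eps^\lambda$ in the corner field is $\sz_\lambda(0)S_{\lambda,0}$, up to an additive constant in case (N). Let $S^\infty:=\Phi_{\lambda,0}+\sum_{d\in I_-}M^0_{d\lambda}\Phi_{d,0}$. A term $\varphi$ of degree $\lambda-p$ of $S^\infty$ appears in \eqref{match} as $\sz_\lambda(0)\eps^pe^{-L\sN}\varphi$. Thus, for $p>1$, $u_{p,\ell}\ne0$ as soon as $\sN^\ell S^\infty$ has a nonzero term of degree $\lambda-p$.

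Let $\cJ^0_d$ be the sum of the terms $\varphi_{j,0}$ of $\cJ_d$. By \eqref{NJ},
\[
\sN^\ell\Phi_{\lambda,0}=h_*^\ell\cJ^0_{\lambda-\ell b}+\text{a combination of the $\cJ^0_{\lambda-jb}$ with }j>\ell .
\]
If $\lambda\notin\Z$, this series has top degree $\lambda-\ell b$. The $\sN^\ell\Phi_{d,0}$ with $d\in I_-\cap(\lambda+\Z)$ have smaller degrees, and the other indices do not contribute to this degree. So $p=\ell b$ works.

If $\lambda\in\Z$, then $\lambda=b$. For negative $d\in b\Z$, the top term of $\cJ_d^0$ comes from $h_*\xi\psi_{d-b}$ and has degree $d-b$. So for $\ell\ge2$, $\sN^\ell\Phi_{\lambda,0}$ has top degree $-\ell b$. By \eqref{NJ}, the $\sN^\ell\Phi_{d,0}$ with $d\le-b$ have degree at most $-(\ell+1)b$. Hence $p=(\ell+1)b$ works, provided that $M^0_{0^-,1}=0$ in case (N). In that case $h_*=k/(2\pi c)$ and $\Phi_{1,0}=-\frac k2X+h_*\ln r+\text{const}+\cdots$. The constant term of its flux through $\{\rr=R\}$ is $\mu_0\pi h_*-\mu_1k/2=0$. The flux of $S_{1,0}$ vanishes, so indeed $M^0_{0^-,1}=0$.

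\step{Case 2}(D) with $b$ even. By \eqref{h0}, $\sK\sy=\sZ\sy_-+\sM\sy_+-L\sN\sM\sy_+$. Consider a product of entries that contributes to $L^\ell\Psi_{-b}$ in $\sum(-\sK)^n\sz$. Among its factors $\sM$, at least $\ell+1$ end at a negative integer index. The $\ell$ factors that follow an $\sN$ start at a positive integer index, and the first factor starts at an index at least $\lambda$. Since $\val\sM_{d'd}\ge d+|d'|$, the exponent of $\eps$ is at least $p:=\lambda+(2\ell+1)b$. Equality occurs for only one product, whose coefficient is
\[
\pm\big(M^0_{-b,b}\,\sN_{b,-b}(0)\big)^\ell M^0_{-b,\lambda}\,\sz_\lambda(0).
\]
We have $p\le m(\ell+1)$, and $\sN_{b,-b}(0)\ne0$ by the remark after \eqref{NJ}. It remains to arrange that $M^0_{-b,d}\neq0$ for $d\in\{\lambda,b\}$.

Take a unit disc $B\subset\Omega$ far from the origin and next to $\Sigma$. There the gradients of $\phi_\lambda$ and $\phi_b$ are nonzero and almost parallel, so $\int_B\nabla S_{d,0}\cdot\nabla S_{b,0}\ne0$. Replace $\mu$ by $\mu+\kappa\mathbf 1_B$, and mark the new objects with $\kappa$. The difference $T:=S^\kappa_{d,0}-S_{d,0}$ decays, and the energy identity gives $\|\nabla T\|_{L^2}=O(\kappa)$. Apply Green's formula to $T$ and $S_{b,0}$ on $\{\rr<R\}$, and keep the constant term of the expansion in $R$. Only the pair $(\phi_{-b},\phi_b)$ contributes, because $-b$ is the only $d'\in I_-$ with $b+d'\in\N$. We obtain
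\[
M^{0,\kappa}_{-b,d}-M^0_{-b,d}=C\kappa\int_B\nabla S^\kappa_{d,0}\cdot\nabla S_{b,0},\qquad C\ne0 .
\]
Both coefficients thus have a nonzero derivative at $\kappa=0$, and they are nonzero for small $\kappa>0$.

\step{Case 3}(N) with $m=2$. Replace $\rho$ by $\rho+\kappa\mathbf 1_B$, where $B\subset\Omega_1$ is a disc. By linearity and induction, $M^n_{d'd}$ is a polynomial of degree at most $n$ in $\kappa$. The flux of $S_{0^+,1}$ shows that the coefficient $C_1$ of $\kappa$ in $M^1_{0^-,0^+}$ is nonzero. All monomials $\eps^p\kappa^n$ in \eqref{match} have $p\ge2n$, and we keep those with $p=2n$. Then $\sM$ reduces to its single entry $\sM_{0^-,0^+}$, which becomes a series $M=C_1\kappa\eps^2+\cdots$ in $\kappa\eps^2$. The matrices $\sN,\sZ$ reduce to their values at $\eps=0$. With $C_2:=\sN_{0^+,0^-}(0)\ne0$, the components $0^\pm$ of \eqref{match} give
\[
-\sy_{0^-}=\frac{M\,\sz_{0^+}(0)}{1-(C_2L+\sZ_{0^+,0^-}(0))M}.
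\]
So the coefficient of $\eps^{2\ell+2}L^\ell$ in the full $\sy_{0^-}$ is a polynomial in $\kappa$ of degree exactly $\ell+1$. Choose $\kappa>0$ outside the countable set of roots of these polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}, point 2]
For large $r$, $u_{0,0}$ is a series of Hankel modes. The bounds in the proof of Lemma~\ref{hank} give $u_{0,0}=e^{\ii kx}x^{-1/2}W$ on $\Gamma$, where $W=\Od(1)$ has a limit $A$. By separation of variables, $A$ is the pairing of $f$ with a function $\sum_{d\in\lambda\N}c_dJ_d(kr)\cos d\theta$ in which all $c_d$ are nonzero. Choose $f$ with $A\neq0$.

Put $F(r):=r^{1/2}\int_0^\Theta u_{1,0}\,d\theta$. By \eqref{eff}, $\partial_yu_{1,0}=-c^{-1}q^2u_{0,0}$ on $\Gamma$. Integrating the Helmholtz equation in $\theta$ gives
\[
\big(e^{-\ii kr}(F'+\ii kF)\big)'=\frac{c^{-1}(k^2-k_1^2)A+o(1)}{r}-\frac{e^{-\ii kr}F}{4r^2}.
\]
If \eqref{glob} held for all $P$, every $u_{p,\ell}$ would have a finite norm, so $\int_1^R(|F|^2+|F'|^2)=O(R)$. Then $F/r^2$ would be integrable at infinity, and $|F'+\ii kF|$ would grow like $\ln r$. This is a contradiction.
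\end{proof}

\appendix
\section{Appendix: proof of Proposition~\ref{stab}}\label{appA}

For $\omega\notin\R$ the form is uniformly coercive. Let $\omega>0$. We let the frequency $\omega'$ range over the compact set $\mathcal O:=\{0\le\arg\omega'\le\frac\pi4,\ \frac\omega2\le|\omega'|\le2\omega\}$.

\step{Step 1}Let $\Omega^\eps:=\Omega\cap\{r>\eps R_c\}$. For $v\in V_\eps$, the restriction $v_{|\Omega^\eps}$ has an extension $\check v\in H^1(\R^2)$ with a bound independent of $\eps$. To obtain it, rescale an extension operator on $\Omega\cap\{R_c<r<2R_c\}$ that preserves constants, and then extend from $\Omega$. Poincar\'e's inequality, across the layer and in the rescaled corner region, gives
\begin{equation}\label{thin}
\|v\|^2_{L^2(\Omega_\eps\setminus\Omega^\eps)}\le C\|\check v\|^2_{L^2(\{|y|<C\eps\})}+C\eps^2\|\nabla v\|_{L^2}^2\le C\eps\|v\|^2_{H^1}.
\end{equation}

\step{Step 2}The numbers $\zeta$ and $\tilde\rr'$ lie on the segment $[1,\alpha]$. So the principal coefficients of $\mathfrak a_\eps$ have arguments in $[-\frac\pi8,\frac\pi8]$. At infinity in $\Omega$, $-\omega'^2\tilde\rr'\zeta$ tends to $-\omega'^2\alpha^2$, whose argument lies in $[-\frac{3\pi}4,-\frac\pi4]$. Rotation by $\frac{5\pi}{16}$ brings both intervals inside $(-\frac\pi2,\frac\pi2)$. Together with \eqref{thin}, this yields, for some $R'$ depending on $R_0$,
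\begin{equation}\label{gard}
\Re\big(e^{5\ii\pi/16}\mathfrak a_\eps(v,v)\big)\ge C^{-1}\|v\|^2_{H^1}-C\|v\|^2_{L^2(\Omega^\eps\cap\{r<R'\})}.
\end{equation}
This holds for $0\le\eps<\eps_1$, where $\eps_1$ is independent of $R_0$. The operator of $\mathfrak a_\eps$ is then Fredholm of index $0$.

\step{Step 3}For $\eps=0$ it is injective. Indeed, each Fourier coefficient of an element of the kernel is $H^1$ near the origin, so it is a multiple of $J_d(k\omega'\tilde r/\omega)$, which grows exponentially. Now suppose that $\eps_n\to0$, $\omega'_n\to\omega'$, $\|v_n\|_{H^1}=1$ and $\|\mathfrak a_{\eps_n}(v_n,\cdot)\|\to0$. A subsequence of $\check v_n$ converges weakly in $H^1$ and strongly in $L^2_{\rm loc}$ to some $v$. By \eqref{gard}, $v\neq0$ in $\Omega$. In case (D), $\|v_n\|^2_{L^2(\Gamma\cap\{x>\eps_nR_c\})}\le\eps_n$, so $v\in H^1_0(\Omega)$.

Test with $C_c^\infty(\Omega)$ in case (D). In case (N), test with $C_c^\infty(\overline\Omega\setminus\{0\})$, extending the functions to the layer independently of $y$. These sets are dense in $V_0$, so $\mathfrak a_0(v,\cdot)=0$, a contradiction. This proves the uniform bound on the inverse.

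\step{Step 4}If $\frac\pi8<\arg\omega'<\frac\pi4$, the rotation of Step 2 makes the form coercive for all $\alpha$ near the arc from $1$ to $e^{\ii\pi/8}$. The solution is holomorphic in $\alpha$. For real $\alpha$, the problem is \eqref{pb} after a change of variables that is the identity on $\{\rr<R_0\}$. Hence $\tilde u_\eps^{\omega'}=u_\eps^{\omega'}$ on this set, also for $\alpha=e^{\ii\pi/8}$. For $\eps<\eps_1$, the analytic Fredholm theorem shows that $\tilde u^{\omega'}_\eps$ is meromorphic in $\omega'$ near $\mathcal O$, and the equality persists for $\Im\omega'>0$. By Step 3 there is no pole at $\omega$ if $\eps<\eps_0(R_0)$. This gives the limit \eqref{lap} on $\{\rr<R_0\}$.

Keep such an $\eps$, and use the scaling with a larger radius $R_0'$. It continues the restriction of $u_\eps^{\omega'}$ to $\{\rr<R_0'\}$ meromorphically near $\omega$. The leading coefficient of a pole would solve the homogeneous equation there and vanish on $\{\rr<R_0\}$. By analyticity in the sector and in the layer, it would vanish identically. So the limit exists on every bounded set. \qed

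\section{Appendix: construction of the profiles}\label{appB}

A \emph{Borel sum} of a formal series is obtained by cutting off its terms with functions of $\rr$, closer and closer to $0$ or to $\infty$, so that the sum has the given expansion. It keeps the continuity across $\Gamma$ and the conditions on $\Sigma$ and on $\{Y=-1\}$. We also use the following elementary form of Kondrat'ev's theorem \cite{Ko}.

\begin{lemma}\label{kon}
Let $\beta\notin\lambda\Z$. Near $r=0$ or near $r=\infty$ in $\Omega$, suppose that $v=\Od(r^{\beta_0})$ for some $\beta_0$, that $\Delta v=\Od(r^{\beta-2})$, and that $v$ satisfies the condition on $\Sigma$. Suppose that $v_{|\Gamma}$ in case (D), or $\partial_\theta v_{|\Gamma}$ in case (N), is $\Od(r^\beta)$. Then $v$ is a finite combination of the $\phi_d$ plus $\Od(r^\beta)$.
\end{lemma}
\begin{proof}
Subtract an $\Od(r^\beta)$ lifting of the boundary datum. The Fourier coefficients then satisfy $((r\partial_r)^2-d^2)v_d=O(r^\beta)$, uniformly in $d\in\lambda\N$. Each equation has a particular solution bounded by $Cr^\beta/(1+d^2)$. For $d>\max(|\beta|,|\beta_0|)$, the remaining part of $v_d$ is the decaying power of $r$, with a bounded amplitude at a fixed radius. Summing gives the remainder $O(r^\beta)$. Elliptic estimates on rescaled annuli give the derivatives.
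\end{proof}

\begin{proof}[Proof of Proposition~\ref{far}]
We construct the coefficient $v^j$ of $\eps^j$ by induction on $j$. Suppose that the $\sz_{d'}$, or the $\sZ_{d'd}$, are known modulo $\eps^j$. Let $\Phi$ be the coefficient of $\eps^j$ in the prescribed expansion, computed with these truncations. Condition \eqref{eff} gives the boundary datum of $v^j$ in terms of the previous coefficients, and $\Phi$ formally solves the resulting problem at the corner. Let $\tilde\Phi$ be a Borel sum of $\Phi$ supported near $0$. The problem for $T:=v^j-\tilde\Phi$ has data that are flat at $0$. It has a solution in $H^1(\Omega)$ by Proposition~\ref{stab} with $\eps=0$. Elliptic regularity in a strip along $\Gamma$ gives the statement on the traces.

Rescaled elliptic estimates give $T=\Od(r^{-1})$ at $0$. Suppose that $T=\Od(r^\beta)$ with $\beta\notin\Z+\lambda\Z$. Since $\Delta T+k^2T$ is flat, Lemma~\ref{kon} gives $T=\sum_{\beta<d<\beta+1}c_d\phi_d+\Od(r^{\beta+1})$. Only indices $d\in I_+$ occur, because $T\in H^1$. Subtract $\sum c_d\psi_d$ and repeat. We get $T\sim\sum_{d\in I_+}c_d\psi_d$. As $\Psi_d=\psi_d+O(\eps)$, the $c_d$ are the required coefficients of $\eps^j$.
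\end{proof}

\begin{lemma}\label{inf}
Let $T$ satisfy $\nabla T\in L^2(\Omega_1)$ and the boundary condition. Suppose that $\Delta T$ in $\Omega$ and in $\Lambda$, and the flux jump on $\Gamma$, are flat at infinity. Then $T\sim\sum_{d\in I,\,d\le0}c_d\Phi_{d,0}$.
\end{lemma}
\begin{proof}
Near $\Gamma$ the problem is invariant under translations in $X$. Iterating Caccioppoli's inequality gives $\|\nabla\partial_X^jT\|_{L^2}\le C_jR^{-j}$ on $\{R<X<2R,\ -1<Y<\delta R\}$, for a small fixed $\delta$. On each side of $\Gamma$, the equation expresses the higher $Y$-derivatives in terms of these. With Sobolev's embedding, and rescaled estimates away from $\Gamma$, we get $T=\Od(\rr^\beta)$ for some $\beta$. We may take $\beta\notin\Z+\lambda\Z$.

In $\Lambda$ we then have $\partial_Y^2T=\Od(X^{\beta-2})$. In case (D), the transmission condition gives $\partial_YT_{|Y=0^-}=\Od(X^{\beta-1})$, so $T=\Od(X^{\beta-1})$ in $\Lambda$ and on $\Gamma$. In case (N), $\partial_YT=\Od(X^{\beta-2})$ in $\Lambda$, so $\partial_\theta T_{|\Gamma}=\Od(X^{\beta-1})$. In both cases Lemma~\ref{kon} gives $T=\sum_{\beta-1<d<\beta}c_d\phi_d+\Od(r^{\beta-1})$ in $\Omega$.

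Subtract Borel sums of the $c_d\Phi_{d,0}$. The difference is still $\Od(\rr^\beta)$ and has flat data. It is $\Od(r^{\beta-1})$ in $\Omega$, and hence also in $\Lambda$ by the bounds just proved. Iteration gives the expansion, and $\nabla T\in L^2$ excludes the indices $d>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{near}]
Let $V$ be the space of functions with $\nabla v\in L^2(\Omega_1)$ that vanish on $\partial\Omega_1$ in case (D), or have zero mean on $\Omega_1\cap B(0,2R_c)$ in case (N). Use Poincar\'e's inequality on this bounded part, and then integrate in $\rr$. This bounds $(1+r)^{-2}v$ by $C\|\nabla v\|_{L^2}$, both in $L^2(\Omega_1)$ and in $L^2(\Gamma\cap\{X>R_c\})$.

We argue by induction on $n$. Let $\tilde\Phi$ be a Borel sum of the already known part of the expansion of $S_{d,n}$, that is, without the terms $n'=n$. The problem for $T:=S_{d,n}-\tilde\Phi$ has a source and a flux jump that are flat at infinity. In case (N), we add to $\tilde\Phi$ a multiple of a Borel sum of $\Phi_{0^-,0}$ so that these data have total integral zero. This is possible because $\ln r$ has nonzero flux. The Lax--Milgram theorem in $V$ gives $T$, and Lemma~\ref{inf} gives its expansion. In case (N), the same lemma gives $1\sim\Phi_{0^+,0}+\sum_{d'<0}c_{d'}\Phi_{d',0}$, so we can remove the index $0^+$ by adding a constant to $T$. This defines $S_{d,n}$ and the $M^n_{d'd}$.

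The difference of two solutions solves the homogeneous problem, and its expansion is indexed by $I_-$. In case (N) its flux vanishes, which excludes the index $0^-$. So it decays, and it is zero by the energy identity. In particular $S_{0^+,0}=1$.

Finally, in case (N), the flux of $S_{d,0}$ through $\{\rr=R\}$ is zero. The constant term of its expansion in $R$ comes from the terms of degree $0$ in $\Omega$ and of degree $1$ in $\Lambda$. If $d$ is not a positive integer, the only contribution is that of $M^0_{0^-,d}\,\phi_{0^-}$. Hence $M^0_{0^-,d}=0$.
\end{proof}

\end{document}
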